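\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\diam}{diam}

\title{Isolated lattice simplices\\ and application to Rips complexes of $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scale at which the Vietoris--Rips complex of $\Z^n$, with its standard word metric, becomes contractible.
Zaremsky conjectured that every scale $r\geq n$ suffices.
We disprove this by finding nontrivial homology at a scale of order at least $n^{3/2}/(\log n)^{10}$.
The exponent $3/2$ is optimal for homotopy groups of degree up to $\exp(n^{o(1)})$.
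We also prove contractibility for $r\geq n(n+1)/2$.
Both directions come down to a rounding problem in a single simplex.
For the lower bound, the approximate Carathéodory theorem reduces all possible lattice points of a regular simplex to a short list of barycenters, which we exclude using Hadamard matrices of different orders.
For the upper bound, we round a center of the simplex by dependent sampling.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

The \emph{Vietoris--Rips complex} $\VR(X;r)$ of a metric space $X$ has a simplex for every finite subset of diameter at most $r$.
Rips used it in geometric group theory: for a hyperbolic group with a word metric, it is contractible once $r$ is large.
Outside the hyperbolic setting, contractibility is difficult even for the group $\Z^n$ with its standard word metric, which is the $\ell_1$ metric.
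This case was settled only recently, by Virk \cite{Virk}.

It remains to find the scale at which contractibility begins.
For an integer $0\leq r<n$, the lattice retracts onto the cube $\{0,1\}^{r+1}$ without increasing distances, and the Rips complex of that cube at scale $r$ is a sphere.
So $r\geq n$ is necessary.
Virk asked whether it is sufficient, and Zaremsky conjectured that it is \cite{Virk,Zaremsky}:
\begin{equation}\label{eq:conj}
\VR(\Z^n;r)\text{ is contractible for all } r\geq n.
\end{equation}

We show that \eqref{eq:conj} fails in all sufficiently large dimensions, and by a polynomial factor (Theorem~\ref{thm:homology}).
The obstruction is a regular simplex with lattice vertices and edge length $r=n^{3/2-o(1)}$, such that no other lattice point is within distance $r$ of all its vertices.
Conversely, slightly above the scale $n^{3/2}$, homotopy can survive only in very high degree (Theorem~\ref{thm:connectivity}).

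Our approach resembles Tinarrage's work on Delaunay refinement \cite{Tinarrage}.
He proves that the simplices of a complex shrink by reducing the question to one simplex, and by measuring how well that simplex is covered by its $k$-fold barycenters.
We use a similar reduction in both directions.
Rounding a center provides the new vertices that shrink a Rips simplex.
Covering a simplex by $k$-fold barycenters allows us to prove that, at smaller scales, there may be no new vertex at all.

\subsection{Related work}

\subsubsection{Rips complexes of integer lattices}

Virk \cite{Virk} proved contractibility for $r\geq n^2(2n-1)$, and proved \eqref{eq:conj} for $n\leq3$.
Zaremsky \cite{Zaremsky} lowered the general bound to $n^2+n$.
He combines discrete Morse theory with Bohnenblust's version of Jung's theorem \cite{Bohnenblust}, and rounds centers to the lattice.
Our upper bound uses the last two ingredients as well.
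Gupta, Sarkar and Shukla \cite{GSS} proved \eqref{eq:conj} for $n\leq5$, and showed that the complex is simply connected for $r\geq2$.
To our knowledge, no non-contractible example with $r\geq n$ was known.

\subsubsection{Maximal simplices in hypercubes}

A maximal simplex that lies on an embedded cross-polytopal sphere produces a nonzero homology class.
Adams and Virk \cite{AdamsVirk} use this principle for Rips complexes of hypercubes.
Briggs, Feng and Wells \cite{BFW} obtain maximal simplices from Hadamard matrices.
This is the construction closest to ours, but in $\Z^n$ it only reaches the scale $(n+1)/2$.
Dilating it by an integer $L\geq 2$ does not help, because all the $L$-fold barycenters then become lattice points.
Our task is to enlarge the simplex without creating such points.

\subsubsection{Approximate Carathéodory theorem and rounding}

A \emph{$k$-fold barycenter} of a set is an average of $k$ of its points, with repetitions allowed.
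We use the following result \cite[Theorem~3]{Tinarrage}.
If $d+1$ points lie in the unit ball of $\R^d$ and $k\geq2$, then every point of their convex hull is within Euclidean distance
\begin{equation}\label{eq:caratheodory}
\sqrt{\frac{q(d+1-q)}{dk^2}}\leq\frac1{\sqrt k},
\qquad q=\min\Big\{k,\Big\lfloor\frac{d+1}2\Big\rfloor\Big\},
\end{equation}
of a $k$-fold barycenter.
We only need the right-hand side, which goes back to Maurey \cite{Pisier}.

Tinarrage also improves on independent sampling by using pivotal sampling, which preserves one linear constraint, the sample size.
We need to preserve several constraints.
The tool for this is the rounding step of Beck and Fiala \cite{BeckFiala}, known in survey sampling as the flight phase of the cube method \cite{DevilleTille}.

\subsection{Overview}

Section~\ref{sec:rips} states two results about a single simplex, Theorems~\ref{thm:center} and~\ref{thm:isolated}, and deduces from them our results on Rips complexes.
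Theorem~\ref{thm:center} is proved in Section~\ref{sec:center}.
Theorem~\ref{thm:isolated}, the main construction, is proved in Section~\ref{sec:isolated}, which ends with a consequence for hypercubes.
Appendix~\ref{sec:notation} lists the notation.

\section{Shrinking simplices in the integer lattice}\label{sec:rips}

\subsection{Centers and isolated simplices}

We write $d(x,y)=\sum_i|x_i-y_i|$ for the $\ell_1$ distance on $\R^n$, and $K_r=\VR(\Z^n;r)$.
All scales are integers, and logarithms are natural.
For $c\in\R^n$, let
\[
Q(c)=\prod_{i=1}^n\big[\lfloor c_i\rfloor,\lceil c_i\rceil\big].
\]
This is a face of every closed unit lattice cube that contains $c$.

The first result finds a real center of a simplex and bounds the cost of rounding it.

\begin{theorem}[Center theorem, proof in Section~\ref{sec:center}]\label{thm:center}
Let $M\geq2$ be an integer, and set
\[
f=\min\{n+1,M\},\qquad E=\min\Big\{\frac n2,\sqrt{\frac{f\log M}2}\Big\}.
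\]
Let $\sigma\subset\Z^n$ be a nonempty set of at most $M$ points, with diameter at most $t$.
\begin{enumerate}
\item[(i)] There is $c\in\R^n$ such that $d(c,x)\leq(1-1/f)\,t$ for all $x\in\sigma$.
\item[(ii)] For every $c\in\R^n$, there is a vertex $z$ of $Q(c)$ such that $d(z,x)\leq d(c,x)+E$ for all $x\in\sigma$.
\end{enumerate}
\end{theorem}

When $M$ is of order $n$, the gain $t/f$ exceeds the loss $E$ as soon as $t$ is slightly larger than $n^{3/2}$.
The second result shows that, slightly below that scale, a simplex may have no lattice center.

\begin{theorem}[Isolation theorem, proof in Section~\ref{sec:isolated}]\label{thm:isolated}
There is a constant $c_0>0$ with the following property.
For every sufficiently large power of two $N$ and every $n\geq2N$, there are an integer $L\geq c_0\sqrt N/(\log N)^{10}$ and points $v_x,\bar v_x\in\Z^n$, indexed by a set $X$ of size $N$, such that the following holds with $r=LN/2$.
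\begin{enumerate}
\item[(i)] For all distinct $x,x'\in X$,
\[
d(v_x,v_{x'})=d(\bar v_x,\bar v_{x'})=r,\qquad
d(\bar v_x,v_{x'})=r-L,\qquad
d(v_x,\bar v_x)=2r-L.
\]
\item[(ii)] If $z\in\Z^n$ satisfies $d(z,v_x)\leq r$ for all $x\in X$, then $z$ is one of the $v_x$.
\end{enumerate}
\end{theorem}

\subsection{Contractibility and connectivity}

We now state the consequences for Rips complexes.
The first one disproves \eqref{eq:conj}.

\begin{theorem}[Homology theorem]\label{thm:homology}
There is a constant $c_1>0$ such that, for all sufficiently large $n$, there are integers $1\leq j<n$ and
\[
r\geq c_1\,\frac{n^{3/2}}{(\log n)^{10}}
\]
with $H_j(\VR(\Z^n;r);\Z)\neq0$.
\end{theorem}

\begin{theorem}[Connectivity theorem]\label{thm:connectivity}
Let $n\geq1$, $m\geq0$ and $f=\min\{n+1,m+2\}$.
The complex $\VR(\Z^n;r)$ is $m$-connected whenever
\[
r\geq\max\Big\{n,\ f^{3/2}\sqrt{\tfrac12\log(m+2)}\Big\}.
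\]
It is contractible whenever $r\geq n(n+1)/2$.
\end{theorem}

Let $\rho_m(n)$ be the least integer such that $K_r$ is $m$-connected for all $r\geq\rho_m(n)$.
The two theorems determine its order up to a subpolynomial factor in a wide range of degrees.

\begin{corollary}\label{cor:threshold}
If $n\to\infty$ and $n\leq m\leq\exp(n^{o(1)})$, then $\rho_m(n)=n^{3/2+o(1)}$.
\end{corollary}

\begin{proof}
An $m$-connected complex has no homology in degrees $1,\dots,m$, so Theorem~\ref{thm:homology} gives the lower bound.
Theorem~\ref{thm:connectivity} gives the upper bound.
\end{proof}

\begin{remark}
We do not determine the exact threshold for contractibility.
It lies between $c_1n^{3/2}/(\log n)^{10}$ and $n(n+1)/2$.
By Theorem~\ref{thm:connectivity}, a nonzero homotopy group at a scale $r\geq n$ has degree larger than $\exp\big(2r^2/(n+1)^3\big)-2$.
We have not tried to optimize the logarithmic factor, nor the first dimension in which \eqref{eq:conj} fails.
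\end{remark}

\subsection{Proof of the homology theorem}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Let $N$ be the power of two with $n/4<N\leq n/2$, and apply Theorem~\ref{thm:isolated}.
The scale $r=LN/2$ has the required size.

Since $N>2$, we have $0<r-L$ and $r<2r-L$.
By (i), the $2N$ points $v_x,\bar v_x$ are distinct, and the only pairs at distance larger than $r$ are the pairs $\{v_x,\bar v_x\}$.
These points therefore span in $K_r$ the boundary of an $N$-dimensional cross-polytope.
The fundamental cycle of this sphere contains the simplex $\sigma=\{v_x\mid x\in X\}$ with coefficient $\pm1$.

By (ii), $\sigma$ is a maximal simplex of $K_r$.
Thus it has coefficient zero in the boundary of every chain.
The fundamental cycle is not a boundary, and $H_{N-1}(K_r;\Z)\neq0$.
\end{proof}

\subsection{Proof of the connectivity theorem}

We lower the scale one unit at a time, by means of Lemma~\ref{lem:step} below.

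\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
Take $M=m+2$, and let $E$ be as in Theorem~\ref{thm:center}.
Each of the two hypotheses on $r$ implies $r\geq n$ and $r\geq fE$.

Consider a map $S^j\to K_r$ with $j\leq m$.
Its image lies in a finite subcomplex, hence in a single simplex of $K_t$ for some large $t$.
So the map is null-homotopic in $K_t$.
Applying Lemma~\ref{lem:step} at the scales $t,t-1,\dots,r+1$, we find that it is null-homotopic in $K_r$.

If $r\geq n(n+1)/2$, this holds for every $m$.
Then $K_r$ is contractible by Whitehead's theorem.
\end{proof}

\begin{lemma}\label{lem:step}
Let $M,f,E$ be as in Theorem~\ref{thm:center}, and let $t>\max\{n,fE\}$ be an integer.
For $j\leq M-2$, every map $S^j\to K_{t-1}$ that is null-homotopic in $K_t$ is null-homotopic in $K_{t-1}$.
\end{lemma}

\begin{proof}
By simplicial approximation, we may assume that we have a finite triangulation $T$ of the disk $D^{j+1}$ and a simplicial map $\varphi\colon T\to K_t$ whose restriction to the boundary is the given map.
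The simplices of $T$ have at most $M$ vertices.
Call $\tau\in T$ \emph{large} if $\diam\varphi(\tau)=t$.
The other simplices form a subcomplex $T_0$, which contains the boundary.
We will change $\varphi$ outside $T_0$.

\paragraph{Step 1: Inserting centers.}
Let $T'$ be the barycentric subdivision of $T$ relative to $T_0$.
It has one new vertex $b_\tau$ for each large simplex $\tau$.
Its simplices are the joins
\[
\alpha*\{b_{\tau_1},\dots,b_{\tau_p}\},\qquad
\alpha\subset\tau_1\subsetneq\dots\subsetneq\tau_p,
\]
where $\alpha\in T_0$, the $\tau_i$ are large, and either factor may be empty.
Let $W$ be the subcomplex spanned by the new vertices.

For each large $\tau$, Theorem~\ref{thm:center}(i) gives a point $c(b_\tau)\in\R^n$ within distance $(1-1/f)t$ of all the points of $\varphi(\tau)$.
Extend $c$ affinely over the simplices of $W$.

\paragraph{Step 2: Refining.}
Cut the simplices of $W$ along the preimages under $c$ of the hyperplanes $\{x_i=\ell\}$, $\ell\in\Z$, and triangulate the resulting cells.
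We obtain a subdivision $W'$ of $W$, each simplex of which is sent by $c$ into a closed unit lattice cube.
Taking joins with the simplices $\alpha$ extends $W'$ to a subdivision $T''$ of $T'$.
The subcomplex $T_0$ is unchanged.

\paragraph{Step 3: Rounding.}
A vertex $u$ of $W'$ lies in the relative interior of a unique simplex of $W$, that is, of a chain of large simplices.
Let $\tau(u)$ be the smallest member of this chain.
Then $c(u)$ is a convex combination of points $c(b_\tau)$ with $\tau\supset\tau(u)$.
By convexity, it is within distance $(1-1/f)t$ of all the points of $\varphi(\tau(u))$.
Theorem~\ref{thm:center}(ii) gives a vertex $z(u)$ of $Q(c(u))$ such that
\begin{equation}\label{eq:rounded}
d(z(u),x)\leq(1-1/f)t+E<t\qquad\text{for all }x\in\varphi(\tau(u)).
\end{equation}

Extend $\varphi|_{T_0}$ to the vertices of $T''$ by $u\mapsto z(u)$.
Consider a simplex $\alpha*\beta$ of $T''$, with $\alpha\in T_0$ and $\beta\in W'$.
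Two vertices of $\alpha$ have images at distance less than $t$, by the definition of $T_0$.
The same holds for a vertex of $\alpha$ and a vertex $u$ of $\beta$, by \eqref{eq:rounded} and the inclusion $\alpha\subset\tau(u)$.
Finally, the images of the vertices of $\beta$ lie in one unit cube, so their distances are at most $n<t$.
All these distances are integers.
We have obtained a simplicial map $T''\to K_{t-1}$ that agrees with $\varphi$ on the boundary.
\end{proof}

\section{Rounding the center of a simplex}\label{sec:center}

Part (i) of Theorem~\ref{thm:center} is the classical argument for Bohnenblust's inequality \cite{Bohnenblust}.
For part (ii), we first fix as many coordinates as possible while keeping all the distances to $\sigma$ unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:center}]
\emph{(i)}
The barycenter of $p$ points of $\sigma$ is within distance $(1-1/p)t$ of each of them.
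If $p\leq n+1$, then $p\leq f$.
Hence, among the balls of radius $(1-1/f)t$ centered at the points of $\sigma$, any $n+1$ or fewer have a common point.
By Helly's theorem, they all do.

\emph{(ii)}
A vertex of $Q(c)$ nearest to $c$ is at distance at most $n/2$ from $c$.
This gives the first bound in the definition of $E$.

For the second, let $x\in\Z^n$.
On the interval $[\lfloor c_i\rfloor,\lceil c_i\rceil]$, the function $z_i\mapsto|z_i-x_i|$ is affine with slope $\pm1$.
Thus $d(\cdot,x)$ is affine on $Q(c)$, and
\[
\{z\in Q(c)\mid d(z,x)=d(c,x)\text{ for all }x\in\sigma\}
\]
is a nonempty polytope, cut out of $Q(c)$ by at most $M$ equations.
A vertex $c'$ of this polytope has at most $\min\{n,M\}\leq f$ non-integer coordinates.

Round these coordinates independently to adjacent integers, preserving their expectations, and call the result $z$.
For $x\in\sigma$, the difference $d(z,x)-d(c,x)$ is a sum of at most $f$ independent centered variables, each confined to an interval of length $1$.
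By Hoeffding's inequality, it exceeds $\epsilon>0$ with probability at most $\exp(-2\epsilon^2/f)$.
If $\epsilon>\sqrt{f\log M/2}$, a union bound over $\sigma$ shows that some realization has all the differences at most $\epsilon$.
Since $Q(c)$ has finitely many vertices, we may let $\epsilon$ decrease to $\sqrt{f\log M/2}$.
\end{proof}

\section{Construction of isolated simplices}\label{sec:isolated}

\subsection{Parameters and proof overview}

Fix a prime $P\geq5$, to be chosen at the end.
Set
\[
L=\prod_{\substack{5\leq p\leq P\\ p\text{ prime}}}p,
\]
and let $s$ be the power of two with $4P^3\leq s<8P^3$.
Let $B\geq8$ be a power of two, let $\Gamma$ be an elementary abelian $2$-group of order $B$, and set
\[
X=\{1,\dots,s\}\times\Gamma,\qquad N=|X|=sB.
\]
The $B$ characters $\chi$ of $\Gamma$ take values in $\{\pm1\}$.

Our simplex has one block of coordinates for each character.
Each block is chosen from a small family of sign matrices, which all give the same distances between the vertices but different congruence conditions (Lemma~\ref{lem:frames}).
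A lattice point within distance $r$ of all the vertices defines a probability vector on $X$, and each Fourier coefficient of this vector must satisfy the congruences of its block (Lemma~\ref{lem:coordinates}).

We want to choose the blocks so that only the point masses satisfy all these conditions.
A random choice excludes any given candidate with high probability, but there are far too many candidates for a direct union bound.
The approximate Carathéodory theorem replaces them by at most $N^k$ barycenters, where $k$ does not depend on $B$ (Lemma~\ref{lem:choice}).

\subsection{Frames with incompatible congruences}

A \emph{frame} is a pair $(\Phi,g)$, where $g$ is a positive integer and $\Phi$ is a matrix with entries $\pm1$, with $s$ rows and $q<2s$ columns, such that
\begin{equation}\label{eq:frame}
g\,\Phi\Phi^\top=Ls\,I_s.
\end{equation}
We associate with it the set
\[
\Lambda(\Phi,g)=\{\Phi w\mid w\in(g+2\Z)^q\}\subset\Z^s.
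\]
The \emph{square frame} is $(H_s,L)$, where $H_s$ is the Sylvester--Hadamard matrix of order $s$.
The first column of $H_s$ is the all-ones vector, and its other columns sum to zero.

Call $y\in\Z^s$ \emph{intermediate} if $\|y\|_1\leq Ls$ and $y$ is not of the form $\pm Ls\,e_a$, where $e_1,\dots,e_s$ is the standard basis.

We use a theorem of Seberry Wallis \cite{Seberry}: for an integer $p>3$, a Hadamard matrix of order $2^ep$ exists for every integer $e>[2\log_2(p-3)]$.
In particular, it exists whenever $2^e\geq4p^2$.

\begin{lemma}\label{lem:frames}
There is a family of $G\leq2sP$ frames such that every intermediate vector lies outside $\Lambda(\Phi,g)$ for at least one frame $(\Phi,g)$ of the family.
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.}
Let $p$ be a prime factor of $L$.
Choose $e$ such that $q=2^ep$ satisfies $s<q<2s$.
Since $2^e>s/p\geq4p^2$, there is a Hadamard matrix of order $q$.
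Let $\Phi$ consist of $s$ of its rows, so that $\Phi\Phi^\top=qI_s$.
Since $2^e<s$, the number
\[
g=\frac{Ls}{q}=\frac Lp\cdot\frac s{2^e}
\]
is an integer, and $(\Phi,g)$ is a frame.

Modulo $p$, we have $\Phi\Phi^\top=0$.
The row space of $\Phi$ in $\F_p^q$ is therefore contained in its orthogonal complement, and has dimension at most $q/2<s$.
Hence the rows of $\Phi$ are linearly dependent over $\F_p$.

For each $a\in\{1,\dots,s\}$, permute the rows to obtain a matrix $\Phi^+_{p,a}$ that has a dependence $\eta\in\F_p^s$ with $\eta_a\neq0$.
Let $\Phi^-_{p,a}$ be obtained from it by negating row $a$.
Both are frames with the same weight $g$.
Our family consists of these frames, for all $p$ and $a$, together with the square frame.
It has at most $2sP$ members.

\emph{Step 2: Common vectors.}
Suppose that $y$ belongs to $\Lambda(\Phi,g)$ for every frame of the family, and that $\|y\|_1\leq Ls$.
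The frames $\Phi^+_{p,a}$ and $\Phi^-_{p,a}$ give
\[
\langle\eta,y\rangle\equiv0,\qquad
\langle\eta,y\rangle-2\eta_ay_a\equiv0\pmod p.
\]
Since $p$ is odd, it divides $y_a$.
This holds for all $p$ and $a$, and $L$ is squarefree, so $y\in L\Z^s$.

The square frame gives $y=H_sw$, where the entries of $w$ are odd because $L$ is odd.
We have $sw=H_s^\top y\in L\Z^s$, and $s$ is coprime to $L$.
So every entry of $w$ is a nonzero multiple of $L$.
Consequently,
\[
\|y\|_2^2=s\|w\|_2^2\geq L^2s^2\geq\|y\|_1^2.
\]
This forces $y=\pm Ls\,e_a$ for some $a$.
Thus $y$ is not intermediate.
\end{proof}

\subsection{Lattice points in barycentric coordinates}

Suppose that a frame $(\Phi_\chi,g_\chi)$ is assigned to each character $\chi$, with the square frame assigned to the trivial character.
Let $I$ be the set of pairs $i=(\chi,\ell)$, where $\ell$ indexes a column of $\Phi_\chi$.
We omit from $I$ the all-ones column of the trivial character.
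Note that $|I|<2N$.
For $i=(\chi,\ell)$, define
\[
g_i=g_\chi,\qquad h_i(a,b)=\Phi_\chi(a,\ell)\,\chi(b),\quad (a,b)\in X.
\]
Every $h_i$ sums to zero over $X$.
By \eqref{eq:frame} and the orthogonality of characters,
\begin{equation}\label{eq:gram}
\sum_{i\in I}g_i\,h_i(x)h_i(x')=
\begin{cases}
LN-L&\text{if }x=x',\\
-L&\text{otherwise.}
\end{cases}
\end{equation}
The term $-L$ accounts for the omitted column.

We work in the box $\Pi=\prod_{i\in I}[0,g_i]$.
For $x\in X$, define two opposite corners of $\Pi$ by
\[
(v_x)_i=\frac{g_i(1+h_i(x))}2,\qquad
(\bar v_x)_i=\frac{g_i(1-h_i(x))}2.
\]
Set $r=LN/2$.
By \eqref{eq:gram}, we have $\sum_ig_i=2r-L$.
If $z\in\Pi$ and $w_i=2z_i-g_i$, then
\begin{equation}\label{eq:distance}
d(z,v_x)=\frac12\sum_{i\in I}\big(g_i-w_ih_i(x)\big)
=r-\frac12\Big(L+\sum_{i\in I}w_ih_i(x)\Big).
\end{equation}
Together with \eqref{eq:gram} and the central symmetry of $\Pi$, this gives the distances in Theorem~\ref{thm:isolated}(i).

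For $\lambda\in\R^X$ and a character $\chi$, define $y_\chi(\lambda)\in\R^s$ by
\[
y_\chi(\lambda)_a=Ls\sum_{b\in\Gamma}\lambda(a,b)\chi(b).
\]
These vectors do not depend on the frames.
Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_\chi\|y_\chi(\lambda)\|_2^2=BL^2s^2\|\lambda\|_2^2.
\end{equation}

\begin{lemma}\label{lem:coordinates}
Let $z\in\Pi\cap\Z^I$ satisfy $d(z,v_x)\leq r$ for all $x\in X$, and define
\[
\lambda(x)=1-\frac{d(z,v_x)}r.
\]
Then $\lambda$ is a probability vector on $X$, and $y_\chi(\lambda)\in\Lambda(\Phi_\chi,g_\chi)$ for every nontrivial character $\chi$.
\end{lemma}

\begin{proof}
By assumption, $\lambda\geq0$.
By \eqref{eq:distance},
\[
LN\,\lambda(x)=L+\sum_{i\in I}w_ih_i(x).
\]
Summing over $X$ gives $\sum_x\lambda(x)=1$.

Let $\chi$ be nontrivial.
Put $x=(a,b)$, multiply the identity above by $\chi(b)$, and sum over $b$.
Only the block of $\chi$ contributes.
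Since $N=sB$, we obtain $y_\chi(\lambda)=\Phi_\chi w_\chi$, where $w_\chi$ is the corresponding block of $w$.
The entries of $w_\chi$ have the form $2z_i-g_\chi$, so they belong to $g_\chi+2\Z$.
\end{proof}

\subsection{Excluding all points through their barycenters}

Let $G$ be as in Lemma~\ref{lem:frames}, and set
\[
k=32\,GL^2s^2.
\]

\begin{lemma}\label{lem:choice}
Assume that $B>32\,Gk\log N$.
Then the frames can be assigned to the nontrivial characters in such a way that the following holds.
If $\lambda$ is a probability vector on $X$ with $y_\chi(\lambda)\in\Lambda(\Phi_\chi,g_\chi)$ for every nontrivial $\chi$, then $\lambda$ is a point mass.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of $k$-fold barycenters of the point masses on $X$.
It has at most $N^k$ elements.
For $\beta\in\mathcal N$, let $Y_\chi(\beta)\in\Z^s$ be obtained by rounding each entry of $y_\chi(\beta)$ to a nearest integer, with a fixed rule for ties.
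Call a nontrivial character $\chi$ \emph{active} for $\beta$ if $Y_\chi(\beta)$ is intermediate.
None of these objects depends on the frames.
Once the frames are assigned, we say that an active character $\chi$ \emph{rejects} $\beta$ if $Y_\chi(\beta)\notin\Lambda(\Phi_\chi,g_\chi)$.

\paragraph{Step 1: Random assignment.}
For each nontrivial character, choose a frame from the family of Lemma~\ref{lem:frames}, uniformly and independently.
Fix $\beta\in\mathcal N$ with at least $B/4$ active characters.
These characters reject $\beta$ independently, each with probability at least $1/G$.
So the expected number $\mu$ of rejections is at least $B/(4G)$.
By Chernoff's inequality, the probability of at most $B/(8G)$ rejections is at most
\[
e^{-\mu/8}\leq e^{-B/(32G)}<N^{-k}.
\]
A union bound over $\mathcal N$ gives an assignment with the following property, which we now fix:
\begin{equation}\label{eq:property}
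\text{every $\beta\in\mathcal N$ with at least $\tfrac B4$ active characters has more than $\tfrac B{8G}$ rejections.}
\end{equation}

\paragraph{Step 2: Approximation by a barycenter.}
Let $\lambda$ satisfy the hypothesis of the lemma.
The point masses form a simplex of dimension $N-1$, contained in a unit ball of its affine hull.
By \eqref{eq:caratheodory}, there is $\beta\in\mathcal N$ with $\|\lambda-\beta\|_2^2\leq1/k$.
Then \eqref{eq:parseval} gives
\[
\sum_\chi\|y_\chi(\lambda)-y_\chi(\beta)\|_2^2\leq\frac{BL^2s^2}k=\frac B{32G}.
\]
Call $\chi$ \emph{exceptional} if $\|y_\chi(\lambda)-y_\chi(\beta)\|_2\geq1/2$.
There are at most $B/(8G)$ exceptional characters.
If $\chi$ is nontrivial and not exceptional, then $y_\chi(\lambda)$ is an integer vector whose entries differ from those of $y_\chi(\beta)$ by less than $1/2$.
Hence
\begin{equation}\label{eq:recover}
Y_\chi(\beta)=y_\chi(\lambda)\in\Lambda(\Phi_\chi,g_\chi).
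\end{equation}
In particular, only exceptional characters can reject $\beta$.
Thus $\beta$ has at most $B/(8G)$ rejections.

\paragraph{Step 3: Counting active characters.}
Suppose that the support of $\lambda$ contains two distinct points $(a,b)$ and $(a',b')$.
Since $\lambda$ is a probability vector, $\|y_\chi(\lambda)\|_1\leq Ls$ for every $\chi$.
An entry of $y_\chi(\lambda)$ can have absolute value $Ls$ only if $a=a'$ and $\chi(b)=\chi(b')$.
This never happens if $a\neq a'$.
If $a=a'$, then $b\neq b'$, and exactly half of the characters satisfy $\chi(b)=\chi(b')$.

It follows that $y_\chi(\lambda)$ is intermediate for at least $B/2-1$ nontrivial characters.
By \eqref{eq:recover}, the number of active characters for $\beta$ is at least
\[
\frac B2-1-\frac B{8G}\geq\frac B4,
\]
where we used $B\geq8$.
By \eqref{eq:property}, $\beta$ has more than $B/(8G)$ rejections, which contradicts Step 2.
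Therefore $\lambda$ is a point mass.
\end{proof}

\subsection{Proof of the isolation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
\emph{Step 1: Choice of the parameters.}
Given a large power of two $N$, let $P\geq5$ be the largest prime such that
\begin{equation}\label{eq:parameters}
2^{27}P^{17}L^2\log N\leq N,
\end{equation}
where $L$ is the product of the primes between $5$ and $P$.
Set $B=N/s$.
From $G\leq2sP$ and $s<8P^3$, we get
\[
32\,Gks=2^{10}G^2L^2s^3\leq2^{12}P^2s^5L^2<2^{27}P^{17}L^2.
\]
Thus \eqref{eq:parameters} implies $B>32\,Gk\log N$.
In particular, $B$ is a power of two larger than $8$, and Lemma~\ref{lem:choice} applies.

By Chebyshev's estimate, $\log L\geq cP$ for an absolute constant $c>0$.
Since $L^2\leq N$, we have $P=O(\log N)$.
By Bertrand's postulate, the prime following $P$ is at most $2P$.
It violates \eqref{eq:parameters}, so
\[
N<2^{27}(2P)^{17}(2PL)^2\log N=O\big(L^2(\log N)^{20}\big).
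\]
This gives $L\geq c_0\sqrt N/(\log N)^{10}$.

\emph{Step 2: Isolation.}
Assign the frames as in Lemma~\ref{lem:choice}.
Since $|I|<2N\leq n$, we can regard $\Pi$ as a box in $\R^n$ by adding zero coordinates.
We have already checked (i).

Let $z\in\Z^n$ be within distance $r$ of all the $v_x$.
Let $z'$ be the point of $\Pi$ obtained by truncating each coordinate of $z$ to the corresponding interval.
It is a lattice point, and
\[
d(z,v_x)=d(z,z')+d(z',v_x)\qquad\text{for all }x\in X.
\]
So $z'$ is also within distance $r$ of all the $v_x$.
By Lemmas~\ref{lem:coordinates} and~\ref{lem:choice}, the vector $\lambda$ associated with $z'$ is the point mass at some $x_0\in X$.
The equality $\lambda(x_0)=1$ means that $z'=v_{x_0}$.
For any $x\neq x_0$, we then have
\[
r\geq d(z,v_x)=d(z,z')+r.
\]
Hence $z=z'=v_{x_0}$, which proves (ii).
\end{proof}

\subsection{Relation to Rips complexes of hypercubes}

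The classes obtained from a single Hadamard matrix have degree $2r-1$ at scale $r$.
Our simplices give classes in the hypercube whose degree is much smaller than the scale.

\begin{corollary}\label{cor:cube}
There is a constant $C$ such that, for infinitely many $r$, there are $D<2r$ and $1\leq j\leq Cr^{2/3}(\log r)^7$ with $H_j(\VR(\{0,1\}^D;r);\Z)\neq0$.
\end{corollary}

\begin{proof}
Take the construction above, and let $D=\sum_ig_i=2r-L$.
Split the $D$ coordinates into blocks of sizes $g_i$, and let $\pi\colon\{0,1\}^D\to\Pi$ sum each block.
Every corner $v$ of $\Pi$ has a unique preimage $\tilde v$, and
\[
d(u,\tilde v)=d(\pi(u),v)\qquad\text{for all }u\in\{0,1\}^D.
\]
So the preimages of the points $v_x,\bar v_x$ satisfy both conclusions of Theorem~\ref{thm:isolated} inside the hypercube.
As in the proof of Theorem~\ref{thm:homology}, they give a nonzero class of degree $N-1$.
Finally, $N\leq r$ and $r\geq\frac12c_0N^{3/2}/(\log N)^{10}$ imply $N\leq Cr^{2/3}(\log r)^7$.
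\end{proof}

\appendix

\section{Notation}\label{sec:notation}

\begin{center}
\begin{tabular}{rl}
\hline
\textbf{Symbol}&\textbf{Meaning}\\
\hline
$d(x,y)$&$\ell_1$ distance\\
$K_r$&Rips complex of $\Z^n$ at scale $r$\\
$Q(c)$&Smallest face of the cubical grid containing $c$\\
$\rho_m(n)$&Scale from which $K_r$ is $m$-connected\\
$X$, $N$&Index set of the isolated simplex, its size\\
$L$, $P$&Product of the primes from $5$ to $P$, the largest of them\\
$s$, $B$&Number of rows of a frame, number of characters\\
$\Lambda(\Phi,g)$&Integer vectors represented by a frame\\
$G$, $k$&Number of frames, order of the barycenters\\
$y_\chi(\lambda)$&Rescaled Fourier coefficient of $\lambda$\\
\hline
\end{tabular}
\end{center}

\end{document}
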